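# Brownian steady-state approximations of queueing networks have bounded error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Zeevi proved that the scaled stationary queue lengths of a generalized Jackson network converge in heavy traffic to the stationary law of a reflected Brownian motion (RBM). We prove the corresponding Berry–Esseen theorem. If interarrival and service times have finite third moments, the Wasserstein error is of exact order $1-\rho$. Thus the approximation is wrong by a bounded number of jobs, although the queues are of order $1/(1-\rho)$. Third moments are necessary. The theorem allows any number of stations, feedback and non-bottleneck stations. It also covers multiclass priority networks with state space collapse and a Harrison–Reiman limit. The main step is a set of derivative bounds for the Poisson equation of RBM in an orthant.

## 1. Introduction

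### 1.1 Previous results

Reiman [R84] proved that a generalized Jackson network (GJN) in heavy traffic converges to an RBM. Gamarnik and Zeevi [GZ06] proved convergence of the stationary laws under exponential moments. Budhiraja and Lee [BL09] and Braverman, Dai and Miyazawa [BDM17] need only second moments. Multiclass versions are due to Gurvich [G14a], Ye and Yao [YY18], and Braverman, Dai and Miyazawa [BDM23]; see also [CDZ22]. These are limit theorems without rates.

Write $\varepsilon=1-\rho$. Strong approximations ([H92], [CY01, Ch. 7]) have pathwise error of order $T^{1/4}$, up to logarithms, over a horizon $T$. At the relaxation time $T=\varepsilon^{-2}$ this is $\varepsilon^{-1/2}$ jobs.

Stein's method gives sharp bounds for single queues [HG18, GW20, BS24]. For networks it needs derivative bounds for the Poisson equation of a multidimensional RBM. Braverman and Scully [BS24] state these as an open problem even for two queues in tandem. The corners of the orthant are a real obstacle: first derivatives are understood [LR19], but Lu and Zhu [LZ26] show that the resolvent need not be $C^2$ on the closed orthant.

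### 1.2 The model

There are $n$ job classes, each served at a single-server station. Each station uses a fixed preemptive-resume priority order, with FIFO service within a class. A GJN is the case of one class per station.

Class $k$ has interarrival times $U/\alpha_k$ (no arrivals if $\alpha_k=0$) and service times $U/\mu_k$. Within each stream the variables $U$ are i.i.d., positive and of mean one, with variance $c_{a,k}^2$ or $c_{s,k}^2$. After service a class $k$ job joins class $k'$ with probability $P_{kk'}$, or leaves. We record this choice as a vector $\chi_k\in\{0,e_1,\dots,e_n\}$ with mean $p_k$. All sequences are independent, and $P$ has spectral radius less than one. The queue lengths and residual times form a Markov process.

Let $J_{kk'}=1$ if $k'$ is served at the same station as $k$ with priority at least that of $k$, and $J_{kk'}=0$ otherwise. Put
$$\lambda=(I-P^T)^{-1}\alpha,\quad \rho_k=\lambda_k/\mu_k,\quad \delta=\mathbf 1-J\rho,\quad A=(I-P^T)\operatorname{diag}(\mu)J^{-1}.$$

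Only $\alpha$ will vary. Fix a critical vector $\alpha^0$: all $\lambda^0_k$ are positive, all station loads are at most one, and $d\ge1$ of them equal one. Let $B$ consist of the lowest-priority classes at these $d$ stations, and let $F$ be the other classes. Then $\delta^0_B=0$ and $\delta_F^0>0$. We assume the following.

**(H1)** The workload matrix $G=(A^{-1})_{BB}\ge0$ is invertible, and $R=G^{-1}$ has nonpositive off-diagonal entries.

A *fluid solution* on $[0,T]$ is a continuous pair $(q,\theta)$ such that $\theta(0)=0$, both $\theta$ and $y(t)=t\mathbf 1-J\theta(t)$ are nondecreasing, and
$$q(t)=q(0)+A(y(t)-\delta^0t)\ge0,\qquad \int (Jq)_k\,dy_k=0\ \text{ for all }k. \tag{1}$$
This is the usual priority fluid model, with $\theta_k$ the time spent serving class $k$.

**(H2)** There is $t_0>0$ such that every fluid solution has $q_F(t)=0$ for $t\ge t_0|q_F(0)|$.

Let $\Pi=R\,(A^{-1})_{B\cdot}$. Then $\Pi Ay=Ry_B$, and $\Pi q-q_B$ depends only on $q_F$. Put
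$$\Gamma=\Pi\sum_k\Big[\alpha^0_kc_{a,k}^2e_ke_k^T+\lambda_k^0c_{s,k}^2(e_k-p_k)(e_k-p_k)^T+\lambda_k^0\operatorname{Cov}\chi_k\Big]\Pi^T .$$

**(H3)** $EU^3<\infty$ for every stream, and $\Gamma$ is positive definite.

**Every GJN satisfies (H1) and (H2)**; see Section 2. For multiclass networks, (H2) is the fluid form of state space collapse. Condition (H1) is automatic when $d=1$ and means $\det G>0$ when $d=2$.

### 1.3 Results

Let $\mathcal W(X,Z)=\sup_h|Eh(X)-Eh(Z)|$, where $h$ ranges over 1-Lipschitz functions.

**Theorem 1.** *Assume (H1)–(H3) and fix $\Lambda<\infty$. There are $c,C,\varepsilon_0>0$ with the following property. Let $\alpha$ have the same support as $\alpha^0$, and suppose*
$$\varepsilon:=\min_{k\in B}\delta_k\in(0,\varepsilon_0],\qquad|\alpha-\alpha^0|\le\Lambda\varepsilon .$$
*Let $Q$ be the queue-length vector under any stationary law. Let $Z$ have the stationary law of the RBM in $\mathbb R^d_+$ with drift $b=-R\delta_B/\varepsilon$, covariance $\Gamma$ and reflection matrix $R$. Then*
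$$c\,\varepsilon\le \mathcal W(\varepsilon Q_B,Z)\le C\varepsilon,\qquad E|Q_F|^2\le C .$$

Here $1-\varepsilon$ is the largest station load. By Kantorovich duality there is a coupling with
$$E\,|Q-(Z/\varepsilon,0)|\le C'$$
for a constant $C'$ independent of $\varepsilon$. In particular, every mean queue length is predicted to within a bounded number of jobs. Proposition 12 shows that the upper bound fails without third moments. The constants are not explicit, and the theorem does not cover bottlenecks whose slacks $\delta_k$ have different orders of magnitude.

For the second result, call $R$ an *M-matrix* if it is invertible, $R^{-1}\ge0$, and its off-diagonal entries are nonpositive. Write $R_j$ for its columns. Let $O=\mathbb R_+^d$ and $V(x)=(1+|x|^2)^{1/2}$. Let $d_1(x)\le d_2(x)$ be the two smallest coordinates of $x$, with $d_2=\infty$ if $d=1$.

Put $\mathcal L=\frac12\Gamma:D^2+b\cdot\nabla$. Let $P_t$ be the RBM semigroup and $S_t$ the semigroup of the unreflected Brownian motion. If $R^{-1}b<0$, the RBM has a unique stationary law $\pi$ [HW87]. By scaling we may assume $-R^{-1}b\ge\mathbf 1$.

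**Theorem 2.** *Let $R$ be an M-matrix, $\Gamma$ positive definite, and $-R^{-1}b\ge\mathbf 1$. For 1-Lipschitz $h:\mathbb R^d\to\mathbb R$ put*
$$f=\int_0^\infty(P_th-\pi h)\,dt,\qquad f_0=\int_0^1S_th\,dt .$$
*Then $f\in C^1(O)\cap C^2(O^\circ)$, $\mathcal Lf=\pi h-h$ in $O^\circ$, and $R_j\cdot\nabla f=0$ on $\{x_j=0\}$. In $O^\circ$,*
$$|\nabla f|+|D^2f|\le CV,\qquad |D^3(f-f_0)|\le CV\Big(1+\log^+\frac1{d_1}+\frac1{d_2}\Big).$$
*If also $|D^2h|\le1$, then $|D^3f_0|\le C$. The constant depends only on $R$, $\Gamma$ and an upper bound for $|b|$.*

The idea is that the workload $R^{-1}Z_t$ is a convex function of the starting point. The Hessian of a convex function is bounded by its trace, and the backward equation controls the trace. This works at corners of every codimension. Our bound on third derivatives blows up at the corners, but we show that it is integrable against the law of the network, uniformly in $\varepsilon$.

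The Poisson equation approach follows [G14b, BD17]. Compensating queue lengths by residual times follows [BDM17, BS24]. The use of fluid solutions on successive time windows follows Bramson [B98].

We write $\lesssim$ for inequality up to a constant independent of $\varepsilon$ and $h$. The closed ball is $\mathbb B(x,r)$, and $\operatorname{osc}_SH=\sup_{x,x'\in S}|H(x)-H(x')|$.

## 2. The reflection map

Let $R$ be an M-matrix and $\eta=R^{-1}\mathbf 1>0$. Write $R=\kappa(I-N)$ with $\kappa>0$ and $N\ge0$ of spectral radius less than one. For a càdlàg path $x$, let $y[x]$ be the unique fixed point of
$$(\mathcal Ty)(t)=\sup_{s\le t}\big(Ny(s)-x(s)/\kappa\big)^+ .$$
Put $z[x]=x+Ry[x]$ and $w[x]=R^{-1}z[x]$. When $x(0)\ge0$, this is the unique solution of the Skorokhod problem [HR81, CY01].

Call $y$ *feasible* if it is nonnegative and nondecreasing and $x+Ry\ge0$. For such $y$ we have $y\ge\mathcal Ty\ge\mathcal T^2y\ge\cdots\to y[x]$. This gives the classical fact that $y[x]$ is the least feasible path.

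**Lemma 3.**

(a) *Each coordinate of $w[x](t)$ is a nonnegative convex function of the path $x$. The map $x\mapsto z[x]$ is Lipschitz in the uniform norm.*

(b) *$y[x](t)\le\eta\,\sup_{s\le t}\max_jx_j(s)^-$.*

(c) *Suppose $x(s)=x_0-Rvs+m(s)-u(s)$, where $m(0)=0$, $v\ge c\eta$ with $c>0$, and $u\ge0$ is nondecreasing. Then $w[x](t)\le k\eta$, where*
$$k=\max\Big\{\sup_{s\le t}\big(|m(t)-m(s)|-c(t-s)\big),\ |x_0+m(t)|-ct\Big\}.$$

*Proof.* A convex combination of feasible paths is feasible for the same combination of inputs. So $y[x]$ is convex in $x$, and hence so is $w[x]=R^{-1}x+y[x]$. The path $y[x]+\eta\sup|x-x'|$ is feasible for $x'$, which gives the Lipschitz bound. The constant path in (b) is feasible on $[0,t]$.

For (c), take
$$y(s)=vs+R^{-1}\big(u(s)-x_0-m(t)\big)+(k+c(t-s))\eta .$$
This path is nondecreasing and $y(0)\ge0$. Also $x(s)+Ry(s)=m(s)-m(t)+(k+c(t-s))\mathbf 1\ge0$, and this equals $k\mathbf 1$ at $s=t$. ∎

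For a GJN, $J=I$ and $A$ is an M-matrix. So are its principal submatrix $A_{FF}$ and its Schur complement $R$, which gives (H1). Lemma 3(c), applied to $A_{FF}$ with $v=\delta_F^0$, $m=0$ and $u=-A_{FB}y_B$, gives (H2).

## 3. Regularity for reflected Brownian motion

Let $\beta$ be a centered Brownian motion with covariance $\Gamma$, and let $Z^x_t$ be the reflection of $x+bt+\beta_t$. By Lemma 3(a),
$$|Z_t^x-Z_t^{x'}|\lesssim|x-x'|,\qquad |Z^x_t-x|\lesssim \beta_t^*:=\sup_{s\le t}|bs+\beta_s|\qquad(x,x'\in O). \tag{2}$$
The occupation density formula shows that $Z^x$ spends zero time on $\partial O$.

**Lemma 4.** *Each moment of $\pi$ is $\lesssim1$, and $\pi(x_j\in I)\lesssim|I|$ for every interval $I$. The integral defining $f$ converges absolutely, and*
$$|f(x)-f(x')|\lesssim (V(x)+V(x'))\,|x-x'|. \tag{3}$$

*Proof.* Choose $c>0$ with $\mathbf 1\ge2c\eta$, and let $H_t=\sup_{s\le t}(|\beta_t-\beta_s|-c(t-s))$. Its moments are bounded uniformly in $t$. Lemma 3(c) gives
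$$0\le R^{-1}Z_t^x\le H_t\eta\qquad\text{for all }x\in\mathbb R^d\text{ with }|x|\le ct .$$
Starting from $\pi$ and letting $t\to\infty$ proves the moment bounds.

By convexity, the same display shows that $x\mapsto Z_t^x$ has Lipschitz constant $\lesssim H_t/t$ on $\{|x|\le ct/2\}$. With (2), this gives for all $x,x'\in O$
$$|Z_t^x-Z_t^{x'}|\lesssim|x-x'|\,(H_t+|x|+|x'|)/t .$$
Suppose $|x|,|x'|\le ct/2$. Use the first Lipschitz bound on $[0,t]$ and the second on $[t,2t]$, noting that $|Z_t^x|+|Z^{x'}_t|\lesssim H_t$. We get $E|Z_{2t}^x-Z^{x'}_{2t}|\lesssim|x-x'|/t^2$. Using (2) for smaller $t$,
$$\int_0^\infty E|Z^x_t-Z_t^{x'}|\,dt\lesssim(V(x)+V(x'))\,|x-x'|.$$
Integrating over $x'\sim\pi$ proves absolute convergence, and (3) follows.

Finally, take a convex $C^2$ function $\psi$ with $\psi''\ge1_I$ and $|\psi'|\le2|I|$. Apply Itô's formula to $\psi$ of the $j$th coordinate of the stationary RBM on $[0,1]$. The regulator has mean $\lesssim1$ by Lemma 3(b), so $\pi(x_j\in I)\lesssim|I|$. ∎

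**Proposition 5.** *Let $g$ satisfy (3) in place of $f$, and put $u(t,x)=P_tg(x)$. For $0<t<2$:*

(i) *$|\nabla u|\lesssim V$ and $|D^2u|+|\partial_tu|\lesssim Vt^{-1/2}$ in $O^\circ$.*

(ii) *$\nabla u(t,\cdot)$ extends continuously to $O$, and $R_j\cdot\nabla u=0$ on $\{x_j=0\}$.*

(iii) *$|D^3u|\lesssim Vt^{-1/2}(t^{-1/2}+d_2^{-1})$ in $O^\circ$.*

*Proof.* The function $u$ is continuous. By the strong Markov property on interior cylinders, it is smooth in $(0,\infty)\times O^\circ$ and solves $\partial_tu=\mathcal Lu$ there. The gradient bound follows from (2).

(i) Fix $T<2$, $x\in O^\circ$ and a unit vector $a$. For small $\theta\ge0$ write $Z^\theta_t=Z_t^{x+\theta a}$. A dot denotes the right derivative in $\theta$. By Lemma 3(a), $\dot Z^\theta_t$ exists and is bounded, and every coordinate of $R^{-1}\dot Z^\theta_t$ is nondecreasing in $\theta$.

*Step 1: convexity.* Let $s(x)=1+\mathbf 1\cdot R^{-1}x$, which is comparable to $V$ on $O$. Put $\psi=s^2/2$ and $\Psi=\int_0^TP_t\psi\,dt$. Then $\Psi$ is convex. In $O^\circ$ it solves $\mathcal L\Psi=P_T\psi-\psi$ in the sense of distributions, so it is smooth there.

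By (2), $|P_T\psi-\psi|\lesssim\sqrt T\,V$ and $|\nabla\Psi|\lesssim TV$. Since $D^2\Psi\ge0$,
$$|D^2\Psi|\lesssim\Gamma:D^2\Psi\lesssim\sqrt T\,V .$$
With $s_t^\theta=s(Z^\theta_t)$ we have $\partial_a\Psi(x+\theta a)=\int_0^TE[s_t^\theta\dot s_t^\theta]\,dt$, and
$$s_t^\theta\dot s_t^\theta-s_t^0\dot s_t^0=s_t^\theta(\dot s_t^\theta-\dot s_t^0)+O(\theta).$$
By monotonicity, $\dot s^\theta_t-\dot s_t^0$ is the $\ell^1$ norm of $R^{-1}(\dot Z^\theta_t-\dot Z^0_t)$. Therefore
$$\int_0^TE\big[V(Z_t^\theta)\,|\dot Z_t^\theta-\dot Z_t^0|\big]\,dt\lesssim\theta\sqrt T\,V(x). \tag{4}$$

*Step 2: Itô's isometry.* The process $u(T-t,Z^\theta_t)$ is a square-integrable martingale in the filtration of $\beta$. So it is a constant plus a stochastic integral against $\beta$. Itô's formula, applied while $Z^\theta$ is in $O^\circ$, identifies the integrand almost everywhere as $k_t^\theta=\nabla u(T-t,Z_t^\theta)$. Hence
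$$E\int_0^T|k_t^\theta-k_t^0|^2dt\lesssim E|g(Z_T^\theta)-g(Z_T^0)|^2\lesssim\theta^2V(x)^2. \tag{5}$$

*Step 3.* Differentiate $u(T,x+\theta a)=Eu(T-t,Z^\theta_t)$ in $\theta$, using dominated convergence, and integrate over $t$:
$$T\,\partial_au(T,x+\theta a)=\int_0^TE[k_t^\theta\cdot\dot Z_t^\theta]\,dt .$$
Subtract the same identity at $\theta=0$. The integrand becomes
$$k^\theta_t\cdot(\dot Z^\theta_t-\dot Z^0_t)+(k^\theta_t-k_t^0)\cdot\dot Z_t^0 .$$
By (4), (5) and Cauchy–Schwarz, each term contributes $\lesssim\theta\sqrt T\,V(x)$. Thus $|\partial_a^2u(T,x)|\lesssim V(x)/\sqrt T$ for every $a$. This bounds $D^2u$, and the equation bounds $\partial_tu$.

(ii) The extension exists by (i). Let $x_j=0$, with all other coordinates of $x$ positive, and let $Y$ be the regulator of $Z^x$. Almost surely $Y_j(t)>0$ for all $t>0$, while the other coordinates of $Z^x$ stay away from zero for a positive time.

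Hence, for almost every path and all sufficiently small $\theta$, the process $Z^x+R_j(\theta-Y_j)^+$ solves the Skorokhod problem started from $x+\theta R_j$. Its $j$th regulator is $(Y_j-\theta)^+$. So $Z_t^{x+\theta R_j}=Z_t^x$ for small $\theta$, and dominated convergence gives $R_j\cdot\nabla u(t,x)=0$. Continuity extends this to the closed face.

(iii) We use the classical local estimate for the oblique derivative problem in a half-space [LSU68, Ch. IV]. Let $r\le1$, and let $v$ be smooth on
$$\mathcal C=[t-r^2,t]\times\big(\mathbb B(x,r)\cap\{x_j\ge0\}\big).$$
If $\partial_tv=\mathcal Lv$ in $\mathcal C$ and $R_j\cdot\nabla v=0$ on $\mathcal C\cap\{x_j=0\}$, then $|\nabla v(t,x)|\lesssim r^{-1}\sup_{\mathcal C}|v|$.

Let $x_j$ be the smallest coordinate of $x$, and take $r=\frac14\min(\sqrt t,d_2(x))$. Then $\mathcal C$ meets no other face. Mollify $u$ in time and in the variables $x_k$, $k\ne j$. This preserves the equation, the boundary condition and the bounds (i) on $\mathcal C$. The result is smooth up to the face: all derivatives of order at most one in $x_j$ are continuous there, and the equation determines the others.

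Apply the local estimate to $\partial_tu$ and to $\partial_k\partial_{k'}u$ with $k,k'\neq j$. Their gradients are $\lesssim Vt^{-1/2}/r$. Differentiating the equation in $x_k$ gives the same bound for $\partial_j^2\partial_ku$. Differentiating it in $x_j$ then gives the bound for $\partial_j^3u$. Finally, let the mollification scale tend to zero. ∎

**Proof of Theorem 2.** We have
$$f=\int_0^1(P_th-\pi h)\,dt+P_1f .$$
By Lemma 4, Proposition 5 applies to both $h$ and $f$. This gives the regularity, the boundary conditions, and the bounds on $\nabla f$ and $D^2f$. Since $\partial_tP_tf=\pi h-P_th$, it also gives $\mathcal Lf=\pi h-h$.

The Gaussian kernel satisfies
$$|D^kS_th|\lesssim t^{(1-k)/2}\qquad(1\le k\le4). \tag{6}$$
If $|D^2h|\le1$, then likewise $|D^3S_th|\lesssim t^{-1/2}$, so $|D^3f_0|\lesssim1$.

Let $v=P_th-S_th$, which solves $\partial_tv=\mathcal Lv$ in $O^\circ$. By Lemma 3(b),
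$$|v(t,x)|\lesssim E(\beta^*_t-d_1(x))^+\lesssim t/d_1(x)\qquad(t\le1).$$
For $t\le d_1^2\wedge1$, the interior estimate on a cylinder of radius $\sqrt t/2$ gives $|D^3v|\lesssim t^{-1/2}/d_1$. For $d_1^2<t\le1$, Proposition 5(iii) and (6) give $|D^3v|\lesssim V(t^{-1}+t^{-1/2}/d_2)$. Integrate in $t$, and add the bound (iii) for $P_1f$. ∎

Integrating (6) with $k=3$ would lose a logarithm in Theorem 1. The next lemma avoids this loss.

**Lemma 6.** *Let $Z\sim\pi$. For every random vector $X$ and every $r>0$,*
$$E\operatorname{osc}_{\mathbb B(X,r)}D^2f_0\lesssim r\Big(1+\sqrt{\mathcal W(X,Z)/r}\Big).$$

*Proof.* Since $|D^2f_0|\lesssim1$, we may assume $r<1$. Let $g_r=\int_{r^2}^1D^3S_th\,dt$. By (6), $|D^3S_th(x)-D^3S_th(x')|\lesssim|x-x'|^{1/2}t^{-5/4}$, and times $t\le r^2$ contribute $O(r)$ to $D^2f_0$. So
$$|g_r(x)-g_r(x')|\lesssim(|x-x'|/r)^{1/2},\qquad \operatorname{osc}_{\mathbb B(x,r)}D^2f_0\lesssim r(1+|g_r(x)|).$$
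After coupling $X$ and $Z$ optimally, it remains to prove $\pi|g_r|\lesssim1$.

We first show that the average of $|g_r|$ over any cube $\mathcal Q$ of side $\ell\le1$ is $\lesssim1+\log(1/\ell)$. Times $t\ge\ell^2$ contribute $\lesssim\log(1/\ell)$ by (6). If $r<\ell$, the remaining part is $\mathcal K*\nabla h$, where $\mathcal K=\int_{r^2}^{\ell^2}D^2\gamma_t\,dt$ and $\gamma_t$ is the kernel of $S_t$. We have
$$|\widehat{\mathcal K}(\xi)|\lesssim\int_0^\infty|\xi|^2e^{-ct|\xi|^2}dt\lesssim1,\qquad\int_{|y|\ge\ell}|\mathcal K|\le\ell^{-2}\int_0^{\ell^2}\!\!\int|y|^2|D^2\gamma_t(y)|\,dy\,dt\lesssim1 .$$
Split $\nabla h$ into its parts on and off the tripled cube $3\mathcal Q$. Plancherel's theorem handles the first part and the tail bound handles the second. This proves the claim.

In $O^\circ$, $\pi$ solves $\mathcal L^*\pi=0$. So it has a smooth density $p$, and $\sup_{\mathcal Q}p\lesssim\ell^{-d}\pi(2\mathcal Q)$ whenever $2\mathcal Q\subset O^\circ$. For $k\ge0$, cover the layer $\{2^{-k}\le d_1\wedge1<2^{1-k}\}$ by grid cubes of side $2^{-k-2}$. The doubled cubes have bounded overlap and lie in $\{0<d_1\wedge1\le2^{2-k}\}$. This set has $\pi$-measure $\lesssim2^{-k}$ by Lemma 4. Thus $\pi|g_r|\lesssim\sum_k(1+k)2^{-k}\lesssim1$. ∎

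## 4. The stationary network

Assume the hypotheses of Theorem 1, and decrease $\varepsilon_0$ as needed. Note that $-R^{-1}b\ge\mathbf 1$ and $|b|\lesssim1$.

### 4.1 Clocks

Each arrival or service stream is a *clock* $i$ with rate $\nu_i$, equal to $\alpha_k$ or $\mu_k$. A clock is *set* by drawing its next variable $U$. This amount is depleted at rate $\nu_i$ while the clock runs, and the clock *rings* when the amount is exhausted.

An arrival clock always runs, and is set again as soon as it rings. The service clock of class $k$ is set whenever it is unset and $Q_k>0$. It runs while class $k$ is served, and a routing vector is drawn when it rings.

Settings and rings are called *events*. Simultaneous events are processed one at a time in a fixed order, rings first. Superscripts $\mp$ denote values just before and just after an event.

At a fixed time, call the unused terms of the primitive sequences *fresh*. They are independent of the state and have the law of the original sequences. Under a stationary law, the state and the fresh terms form a stationary process, which we extend to $t\in\mathbb R$. Variables without a time argument are taken at time $0$.

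Let $\zeta_i$ be the remaining amount minus one if clock $i$ is set, and $0$ otherwise. Let $N_i$ count its rings, and let $m_i$ sum $U-1$ over its settings. Then
$$dN_i=\nu_i1\{i\text{ runs}\}\,dt+d\zeta_i-dm_i . \tag{7}$$
Let $\theta_k$ be the time spent serving class $k$, and let $Y(t)=t\mathbf 1-J\theta(t)$. Define
$$\tilde Q=Q-\sum_ke_k\zeta_{a,k}+\sum_k(e_k-p_k)\zeta_{s,k}.$$
Flow balance and (7) give
$$d\tilde Q=A(dY-\delta\,dt)+dM . \tag{8}$$
Here $M$ is a pure jump process. It jumps by $-(U-1)e_k$ when an arrival clock is set, by $(U-1)(e_k-p_k)$ when a service clock is set, and by $\chi_k-p_k$ when a service clock rings. Each jump is centered given everything before it.

Put
$$X=\varepsilon Q_B,\qquad\tilde X=\varepsilon\Pi\tilde Q,\qquad K=1+|\zeta|+|Q_F| .$$
Then $|\tilde X-X|\lesssim\varepsilon K$.

Let $\bar\nu$ be a fixed upper bound for all rates. Given a starting time, let $n_i(T)$ be the least number of fresh $U$'s of clock $i$ whose sum exceeds $\bar\nu T$. In the next $T$ time units, clock $i$ is set at most $n_i(T)$ times and rings at most $n_i(T)$ times. Since $P(n_i(T)>k)\le e^{\bar\nu T}(Ee^{-U})^k$, there is $C_1$ such that
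$$P(n_i(T)>C_1T)+E(n_i(T)-C_1T)^+\lesssim e^{-T}\qquad(T\ge1). \tag{9}$$

### 4.2 Decoupling the fast variables

**Lemma 7.** *Let $a=1/(4t_0)$. There is $\gamma_0>0$ with the following property. Suppose $(q,\theta)$ satisfies the conditions for a fluid solution on $[0,1]$, except that $q$ is only càdlàg and the equation for $q$ in (1) has an error of uniform norm at most $\gamma_0$. If $|q_F(0)|\le2a$, then $|q_F(1)|\le a$ and $\theta(1)\ge\rho^0/4$.*

*Proof.* Otherwise take counterexamples with errors tending to zero. A coordinate that starts too high to reach zero can be lowered by a constant, so we may assume the initial values are bounded. The functions $\theta$ are uniformly Lipschitz. A subsequence therefore converges uniformly to a fluid solution.

By (H2), the limit has $q_F=0$ on $[\frac12,1]$. On this interval, applying $\Pi$ to (1) gives $dq_B=R\,dy_B$. Uniqueness in the Skorokhod problem forces $y_B$ and $q_B$ to be constant. Then (1) gives $\dot y=\delta^0$, so $\dot\theta=\rho^0$. Hence $q_F(1)=0$ and $\theta(1)\ge\rho^0/2$, a contradiction. ∎

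Call a Borel function $\Phi(x,r)\ge0$ *monotone* if $\Phi(x,r)\le\Phi(x',r')$ whenever $\mathbb B(x,r)\subset\mathbb B(x',r')$. Put
$$\|\Phi\|=\sup_{r\ge\varepsilon}r^{-1}E\,\Phi(X,r).$$
The next lemma lets us estimate as if $K$ were independent of $X$.

**Lemma 8.** *There is a random $\tau\ge1$ with $E\tau^2\lesssim1$ such that $K(-s)\lesssim\tau+s$ for all $s\ge0$. In particular $EK^2\lesssim1$. For each fixed $C'$ and every monotone $\Phi$,*
$$E[K\,\Phi(X,C'\varepsilon K)]\lesssim\varepsilon\|\Phi\| . \tag{10}$$

*Proof.* Let $T$ range over $1,2,4,\dots$, and let $\gamma>0$ be a small constant. Consider the fresh terms at time $-T$. Call $T$ *bad* if any of the following holds:

- $T=1$;
- $n_i(T)>C_1T$ for some $i$;
- one of the centered sequences $U-1$ or $\chi_k-p_k$ has an initial partial sum, of at most $C_1T$ terms, with norm greater than $\gamma T$.

This event is independent of the state at time $-T$.

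The maximal Fuk–Nagaev inequality [FN71, F73] states that partial sums $\Sigma_k$ of i.i.d. centered real variables $\xi$ satisfy
$$P\Big(\max_{k\le m}|\Sigma_k|>x\Big)\le mP(|\xi|>x/3)+C\,(mE\xi^2/x^2)^3 .$$
Together with (9) and the third moments, this gives
$$\sum_TT^2P(T\text{ bad})\lesssim1. \tag{11}$$
Let $\tau$ be the largest bad $T$. Then $E\tau^2\lesssim1$.

Let $\mathcal A_T$ be the event that $|Q_F(-T)|\le aT$ and $\max_i|\zeta_i(-T)|\le4\gamma T$. We claim that $\mathcal A_{2T}$ implies $\mathcal A_T$ whenever $T\ge\max(\tau,1/\gamma)$.

Indeed, $2T$ is not bad. So on $[-2T,0]$ the increments of $M$ are $O(\gamma T)$, and every $U$ drawn has $|U-1|\le4\gamma T$. Consequently $|\zeta_i|\le8\gamma T$ throughout. By (8), the path $t\mapsto Q(-2T+Tt)/T$ satisfies the hypotheses of Lemma 7 with error $O(\gamma+\varepsilon)$. The implied constant does not depend on $\gamma$.

For small $\gamma$ and $\varepsilon_0$ we conclude that $|Q_F(-T)|\le aT$. We also conclude that each clock is depleted by more than $9\gamma T\ge1+8\gamma T$ during $[-2T,-T]$. So every clock has rung in this interval. At time $-T$ it is either unset or carries a variable drawn after $-2T$. Hence $|\zeta_i(-T)|\le4\gamma T$, proving the claim. Fix such a $\gamma$.

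By stationarity $P(\mathcal A_T)\to1$, so almost surely $\mathcal A_T$ holds for arbitrarily large $T$. By the claim it holds for all $T\ge\max(\tau,1/\gamma)$. Given $s$, take the least $T>\max(\tau,1/\gamma,s)$. Then $\mathcal A_T$ holds, there are $O(T)$ events in $(-T,0]$, and every $U$ drawn there is $O(T)$. Thus $K(-s)\lesssim T\lesssim\tau+s$.

For (10), let $n(T)=\sum_in_i(T)$, computed at time $-T$. On $\{\tau=T\}$ we have $K\lesssim T$ and $|X-X(-T)|\lesssim\varepsilon n(T)$. So
$$K\,\Phi(X,C'\varepsilon K)\lesssim\sum_TT\,1\{T\text{ bad}\}\,\Phi\big(X(-T),C\varepsilon(T+n(T))\big).$$
The variable $X(-T)$ has the law of $X$ and is independent of the fresh terms at $-T$. The expectation is therefore
$$\lesssim\varepsilon\|\Phi\|\sum_TT\,E[T+n(T);\,T\text{ bad}].$$
The sum is $\lesssim1$ by (9) and (11). ∎

**Lemma 9.** $EV(X)\lesssim1$.

*Proof.* By (8), $dQ_B=R(dY_B-\delta_Bdt)+dm$ with $m=\Pi M+O(K)$. Choose $c$ with $\delta_B\ge2c\varepsilon\eta$. Apply Lemma 3(c) on $[-t,0]$ and let $t\to\infty$. Since $P(|Q_B(-t)|\le c\varepsilon t)\to1$,
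$$|Q_B|\lesssim\xi:=\sup_{s\ge0}\big(|m(0)-m(-s)|-c\varepsilon s\big).$$
For $T\ge1$ and $0<v\le T$ we have
$$P\Big(\sup_{s\le T}|m(0)-m(-s)|>v\Big)\lesssim T^{3/2}v^{-3}.$$
For the term $\Pi M$, this follows from (9) and the Doob and Marcinkiewicz–Zygmund inequalities in $L^3$. For the term $O(K)$, divide $[-T,0]$ into $O(T/v)$ intervals whose length is a small multiple of $v$. By Lemma 8 and stationarity, each contributes probability $O(v^{-2})$.

If $\varepsilon\xi>y\ge1$, then for some $k\ge0$ the event in the last display occurs with $T=2^ky/\varepsilon^2$ and $v=c'2^ky/\varepsilon$. Summing over $k$ gives $P(\varepsilon\xi>y)\lesssim y^{-3/2}$. ∎

### 4.3 An approximate stationary equation

For $j\in B$, let $\iota_j$ be the indicator that the station of $j$ is empty, and let $\iota=\sum_j\iota_j$. If $\iota_j=1$, then $X_j=0$.

**Proposition 10.** *Let $\varphi\in C^2(\mathbb R^d)$ with $(|\nabla\varphi|+|D^2\varphi|)/V$ bounded. Put $\omega(x,r)=\operatorname{osc}_{\mathbb B(x,r)}D^2\varphi$. Then, with a constant independent of $\varphi$,*
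$$\Big|E\Big[\tfrac12\Gamma:D^2\varphi(X)+\Big(b+\varepsilon^{-1}\sum_{j}\iota_jR_j\Big)\cdot\nabla\varphi(\tilde X)\Big]\Big|\lesssim\varepsilon\|\omega\|+E\big[(\varepsilon+\iota)|D^2\varphi(X)|\big]. \tag{12}$$

*Proof.* We work on the interval $[0,1]$. Let
$$\Xi=\sum_i\big(n_i(1)+\text{the sum of the first }n_i(1)\text{ fresh }U\text{'s of clock }i\big).$$
This variable is independent of the state at time $0$. Each inner sum is at most $\bar\nu$ plus its last term. By Wald's identity, that term has third moment at most $En_i(1)\,EU^3$. Hence $E\Xi^3\lesssim1$.

On $[0,1]$, the number of events and the total variations of $Q$, $\zeta$ and $M$ are $O(\Xi)$. So all values of $X$ and $\tilde X$, including those between simultaneous events, lie in $\mathbb B(X(0),C\varepsilon(K+\Xi))$. Put
$$\mathcal E=\Xi\,(K+\Xi)\,\omega\big(X,C\varepsilon(K+\Xi)\big).$$
Separating the cases $K\ge\Xi$ and $K<\Xi$ gives
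$$\mathcal E\le2\Xi K\,\omega(X,2C\varepsilon K)+2\Xi^2\omega(X,2C\varepsilon\Xi).$$
Independence, (10) and $E\Xi^3\lesssim1$ now give
$$E\mathcal E\lesssim\varepsilon\|\omega\|<\infty. \tag{13}$$

Below, all sums over events and all integrals are absolutely integrable, because $EV(X)$, $EK^2$ and $E\Xi^3$ are finite. We also use the following fact, proved by truncation: an integrable difference of two identically distributed variables has mean zero.

By (8),
$$d\tilde X=\Big(\varepsilon^2b+\varepsilon\sum_j\iota_jR_j\Big)dt+\varepsilon\Pi\,dM .$$
If $\Pi M$ jumps by $\xi$, then $\varphi(\tilde X)$ jumps by
$$\varepsilon\,\xi\cdot\nabla\varphi(\tilde X^-)+\tfrac12\varepsilon^2\,\xi^TD^2\varphi(X^-)\,\xi$$
plus a remainder. The remainders sum to $O(\varepsilon^2\mathcal E)$, and the first-order terms have mean zero.

Let $l$ range over the event types, that is, a setting or a ring of a given clock. Let $N_l$ count the events of type $l$, and let $\Gamma_l$ be the covariance of $\xi$ at such an event. Let $\lambda_l$ be the nominal rate, $\alpha_k^0$ or $\lambda_k^0$. Then $\Gamma=\sum_l\lambda_l\Gamma_l$. With $H_l=\Gamma_l:D^2\varphi$, stationarity of $\varphi(\tilde X)$ gives
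$$E\Big[\Big(b+\varepsilon^{-1}\sum_j\iota_jR_j\Big)\cdot\nabla\varphi(\tilde X)\Big]+\frac12\sum_lE\int_0^1H_l(X^-)\,dN_l=O(E\mathcal E). \tag{14}$$

It remains to replace $dN_l$ by $\lambda_l\,dt$. We claim that
$$dN_l=\lambda_l\,dt+d\kappa_l+dM_l+O(\varepsilon+\iota)\,dt, \tag{15}$$
where $M_l$ is a linear combination of the $m_i$ and the coordinates of $M$. Here $\kappa_l$ is a linear function of $\zeta$, $Q_F$ and the indicators that the clocks are set. In particular $|\kappa_l|\lesssim K$.

For arrival rings, (15) is (7). For service rings, first note that $A_{FF}$ is invertible because $(A^{-1})_{BB}$ is. Since $dY_B-\delta_Bdt=O(\varepsilon+\iota)\,dt$, the $F$ rows of (8) give
$$dY_F-\delta_Fdt=A_{FF}^{-1}(d\tilde Q_F-dM_F)+O(\varepsilon+\iota)\,dt .$$
Substitute this into $d\theta-\rho\,dt=-J^{-1}(dY-\delta\,dt)$, and then into (7). Finally, the numbers of settings and rings of a clock differ by the change in the indicator that it is set. This proves (15).

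Integrate $H_l(X^-)$ against (15). The integral against $M_l$ has mean zero. Since $X$ changes only at events, summation by parts gives
$$\int_0^1H_l(X^-)\,d\kappa_l=\big[H_l(X)\kappa_l\big]_0^1-\sum_{\text{events}}\kappa_l^+\big(H_l(X^+)-H_l(X^-)\big).$$
The sum is $O(\mathcal E)$. The first term on the right is therefore integrable, and it has mean zero by stationarity. Hence
$$E\int_0^1H_l(X^-)\,dN_l=\lambda_lEH_l(X)+O\big(E\mathcal E+E[(\varepsilon+\iota)|D^2\varphi(X)|]\big).$$
Insert this in (14) and use (13). ∎

## 5. The network near faces and corners

**Lemma 11.** *For all $r\ge\varepsilon$,*
$$E[\iota V(X)]\lesssim\varepsilon,\qquad E[V(X);\,d_1(X)\le r]\lesssim r,\qquad E\frac{V(X)}{\varepsilon+d_2(X)}\lesssim1 .$$

*Proof.* Apply (12) to $\varphi=s^2/2$, where $s(x)=1+\mathbf 1\cdot R^{-1}x$. Then $\omega=0$ and $R_j\cdot\nabla\varphi=s$, so $E[\iota s(\tilde X)]\lesssim\varepsilon$. Since $s(\tilde X)\ge cV(X)-C\varepsilon K$, the first bound follows.

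Consequently, whenever $|\nabla\varphi|\lesssim V$ and $|D^2\varphi|\lesssim V/\varepsilon$, inequality (12) gives
$$E[\Gamma:D^2\varphi(X)]\lesssim1+\varepsilon\|\omega\| .$$

Let $L$ be a large constant, and assume $\varepsilon_0\le1/L$. Let $L\varepsilon\le\ell\le1$, let $I$ be a set of one or two coordinates, and put $g(x)=(\ell^2+|x_I|^2)^{1/2}$. This function is convex, and $\ell\le g\le V$. Take $\varphi=Vg$, so that $D^2\varphi=VD^2g+O(1)$. With $\omega'$ the oscillation function of $VD^2g$,
$$E[(V\Delta g)(X)]\lesssim1+\varepsilon\|\omega'\| .$$

If $|I|=1$, then $\Delta g=\ell^2/g^3$. If $|I|=2$, then $1/g\le\Delta g\le2/g$. In both cases $|D^2g|\lesssim\Delta g\lesssim1/\ell$ and $|D^3g|\lesssim\Delta g/g$.

If $r\le g(x)/2$, then $g$ and $V$ vary by bounded factors on $\mathbb B(x,r)$, so $\omega'(x,r)\lesssim rV(x)\Delta g(x)/\ell$. Otherwise we use $\omega'(x,r)\lesssim(V(x)+r)/\ell$. Evaluating all functions at $X$, we obtain
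$$E[V\Delta g]\le C+\frac CL\Big(E[V\Delta g]+\sup_{r\ge\varepsilon}r^{-1}E[V;\,g<2r]\Big), \tag{16}$$
with $C$ independent of $L$ and $\ell$. All terms are finite by Lemma 9.

Suppose $|I|=2$. Then $r^{-1}1\{g<2r\}\le2\Delta g$. For large $L$, (16) gives $E[V/g]\lesssim1$. Take $\ell=L\varepsilon$ and sum over pairs $I$ to get the third bound.

Suppose $I=\{j\}$, and put $\Theta=\sup_{r\ge L\varepsilon}r^{-1}E[V;X_j\le r]<\infty$. The inequality $g<2r$ implies $X_j\le2r$ and $2r\ge L\varepsilon$. So the supremum in (16) is at most $2\Theta$. Also $\Delta g\ge1/(3\ell)$ on $\{X_j\le\ell\}$. For large $L$, (16) therefore gives
$$\ell^{-1}E[V;X_j\le\ell]\le C+\Theta/2\qquad(L\varepsilon\le\ell\le1).$$
For $\ell>1$ the left side is at most $EV(X)$. Hence $\Theta\lesssim1$. As $L$ is now fixed, the second bound follows for all $r\ge\varepsilon$. ∎

## 6. Proof of Theorem 1, and sharpness

The bound on $E|Q_F|^2$ is contained in Lemma 8.

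**Upper bound.** Let $h$ be 1-Lipschitz, and let $f$ be given by Theorem 2. Put $X'=X+\varepsilon\mathbf 1$ and $\varphi(x)=f(x+\varepsilon\mathbf 1)$. Then $\varphi$ is $C^2$ on the closed orthant. Extend it to $\mathbb R^d$, one coordinate at a time, by the standard reflection
$$\varphi(\dots,-t,\dots)=6\varphi(\dots,t,\dots)-8\varphi(\dots,2t,\dots)+3\varphi(\dots,3t,\dots).$$
The extension is $C^2$ and satisfies $|\nabla\varphi|+|D^2\varphi|\lesssim V$. Thus
$$|\nabla\varphi(\tilde X)-\nabla\varphi(X)|\lesssim\varepsilon K\,(V(X)+\varepsilon K).$$
If $\iota_j=1$, then $X'$ is at distance $\varepsilon$ from face $j$, so $|R_j\cdot\nabla\varphi(X)|\lesssim\varepsilon V(X)$. Also $\mathcal L\varphi(X)=\pi h-h(X')$. Proposition 10 and Lemmas 9 and 11 now give
$$|Eh(X')-\pi h|\lesssim\varepsilon+\varepsilon\|\omega\|+E\big[(\varepsilon+\iota)K(V(X)+\varepsilon K)\big]. \tag{17}$$

Let $\Phi(x,r)=(V(x)+r)(\varepsilon+1\{d_1(x)\le2r\})$. This function is monotone, and $\|\Phi\|\lesssim1$ by Lemmas 9 and 11. By (10), the last term of (17) is $\lesssim E[K\Phi(X,\varepsilon K)]\lesssim\varepsilon$.

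To bound $\|\omega\|$, fix $r\ge\varepsilon$. If $d_1(X)\le2r$, then $\omega(X,r)\lesssim\Phi(X,r)$.

Otherwise $\mathbb B(X,r)\subset O$ and $\omega(X,r)=\operatorname{osc}_{\mathbb B(X',r)}D^2f$. On $\mathbb B(X',r)$, the functions $V$, $d_1$ and $d_2$ are comparable to their values at $X'$. Theorem 2 gives
$$\omega(X,r)\lesssim\operatorname{osc}_{\mathbb B(X',r)}D^2f_0+rV(X)\Big(1+\log^+\frac1{\varepsilon+d_1(X)}+\frac1{\varepsilon+d_2(X)}\Big).$$
The logarithm is at most $\int_\varepsilon^11\{d_1(X)\le v\}\,dv/v$. So the second term has mean $\lesssim r$ by Lemma 11. Lemma 6 bounds the first term. With $W=\mathcal W(X',Z)/\varepsilon$ we get $\|\omega\|\lesssim1+\sqrt W$.

Taking the supremum over $h$ in (17) gives $W\lesssim1+\sqrt W$. By Lemmas 4 and 9, $W$ is finite, so $W\lesssim1$. Since $|X-X'|=\varepsilon\sqrt d$, we conclude that $\mathcal W(X,Z)\lesssim\varepsilon$.

**Lower bound.** Fix $j\in B$. The 1-Lipschitz function $h(x)=\operatorname{dist}(x_j,\varepsilon\mathbb Z)$ vanishes at $X$. By Lemma 4 there is a constant $C_2$ with $P(Z_j\le C_2)\ge\frac12$, and $P(Z_j\le C_2,\,h(Z)\le v\varepsilon)\lesssim v$ for $0<v<1$. For a small fixed $v$ this gives $Eh(Z)\ge v\varepsilon/4$. ∎

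**Proposition 12.** *For an $M/G/1$ queue whose service time $U$ has $EU^2<\infty$ and $EU^3=\infty$, we have $\mathcal W(\varepsilon Q,Z)/\varepsilon\to\infty$ as $\varepsilon\to0$.*

*Proof.* Take $\mu=1$ and $\alpha=1-\varepsilon$. Then $Z$ is exponential with mean $\sigma=EU^2/2$. The function $h(x)=(1-\varepsilon)^{x/\varepsilon}$ is 2-Lipschitz on $\mathbb R_+$ for $\varepsilon\le\frac12$, and $Eh(Z)=1/(1+\sigma)+O(\varepsilon)$.

Put $u=\varepsilon(1-\varepsilon)$, and define $r$ by $Ee^{-uU}=1-u+(\sigma-r)u^2$. Then $0\le r\le\sigma$. Since $EU^3=\infty$, Fatou's lemma gives $r/u\to\infty$. By the Pollaczek–Khinchine formula,
$$Eh(\varepsilon Q)=E(1-\varepsilon)^Q=\frac{\varepsilon^2\,Ee^{-uU}}{Ee^{-uU}-1+\varepsilon}=\frac1{1+\sigma-r}+O(\varepsilon).$$
Hence $Eh(\varepsilon Q)-Eh(Z)\ge r/(1+\sigma)^2-O(\varepsilon)$, and the claim follows. ∎
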